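\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defeq}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\euler}[1]{\tilde\chi\left({#1}\right)}
\newcommand{\countOf}[1]{\#\left(\textrm{#1}\right)}
\newcommand{\proofPart}[1]{\par\smallskip\noindent\textbf{#1:}}
\newcommand{\cls}[1]{\ensuremath{\text{\normalfont\ttfamily #1}}}
\newcommand{\Poly}{\cls{P}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\coNP}{\cls{co-NP}}
\newcommand{\PP}{\cls{PP}}
\newcommand{\CeqP}{\ensuremath{\cls{C}_{=}\cls{P}}}
\newcommand{\sP}{\cls{\#P}}
\newcommand{\satCount}{\cls{\#SAT}}
\newcommand{\EulerChar}{\cls{EulerChar}}
\newcommand{\Ezero}{\ensuremath{\cls{E}_{0}}}
\newcommand{\Egtzero}{\ensuremath{\cls{E}_{>0}}}

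\title{A Short Proof that Euler Characteristic of Simplicial Complexes
  is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roune and S\'aenz-de-Cabez\'on proved that it is \sP{}-complete to
compute the Euler characteristic of a simplicial complex from its
vertices and facets. We give a shorter proof. Each clause of a formula
is complemented to give a face, and a single pairing shows that the
reduced Euler characteristic of the resulting complex is exactly the
number of satisfying assignments. The only outside result used is the
counting form of the Cook--Levin theorem. With two more vertices, the
same complex shows that testing the reduced Euler characteristic for
zero is \CeqP{}-complete.
\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic of a simplicial complex is easy to read off
from a list of all faces. A complex is more often specified by its
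facets, and then the list of faces can be exponentially longer than the
input.

The \emph{reduced Euler characteristic} of a simplicial
complex\footnote{Here a \emph{simplicial complex} is a family $\Delta$
  of subsets of a finite non-empty set $V$ of \emph{vertices}, such that
  every subset of a member is a member. The members are \emph{faces},
  the maximal faces are \emph{facets}, and the subsets of $V$ outside
  $\Delta$ are \emph{non-faces}. A set is \emph{even} or \emph{odd}
  according to its number of elements.}
$\Delta$ with vertex set $V$ is
\[
\euler\Delta\defeq\countOf{odd faces}-\countOf{even faces}.
\]
Since $V$ has $2^{\card V-1}$ subsets of each parity, we also have
\begin{equation}
\label{eqn:nonfaces}
\euler\Delta=\countOf{even non-faces}-\countOf{odd non-faces}.
\end{equation}

Kaibel and Pfetsch \cite{KP} asked how hard it is to compute
$\euler\Delta$ from the facets. Roune and S\'aenz-de-Cabez\'on
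\cite[Theorem 1]{RS} showed that the problem is \sP{}-complete. In
Section \ref{sec:complete} we give a direct proof of their theorem. It
rests on the observation that a set is a non-face exactly when it meets
the complement of every facet, just as a truth assignment is satisfying
exactly when its true literals meet every clause.

Section \ref{sec:decision} is not needed for that proof. There we use
the same construction to recover the hardness results for decision
problems in \cite{RS}. We also address a question left open in that
paper: deciding $\euler\Delta=0$ is not in \coNP{} unless the
polynomial hierarchy collapses.

\section{The Complexity of Euler Characteristic}

We first compare our argument with the two closest earlier ones. Both
pass through the alternating count of the independent sets of a graph.
Up to sign, that count is $\tilde\chi$ of the complex whose facets are
the complements of the edges.

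The proof in \cite{RS} turns a formula into a graph with a triangle for
each variable and a further vertex for each clause. It groups the
independent sets into the fibers of a projection, determines which
fibers cancel and then makes a second reduction from graphs to
complexes. Crichigno \cite{Cr} and Schmidhuber and Lloyd \cite{SL} build
on that proof. Earlier, Bl\"aser and Hoffmann \cite[Section 3.3]{BH}
showed that attaching a triangle to every vertex of a graph turns the
ordinary count of independent sets into an alternating count. That step
is short, but it needs the theorem that counting independent sets is
\sP{}-hard, which Valiant \cite{Va} obtained by way of the permanent.

From \cite{RS} we keep the formal statement of the problem, the argument
for membership in \sP{}, and the idea of using three vertices per
variable, one of which serves only for cancellation. Our contribution is
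to let the clauses act directly as complements of faces. The
cancellation then has nothing to do with the clauses, and it takes a few
lines. There are no clause vertices, no intermediate graph problem and
no signs to track. Arbitrary formulas are allowed, so we need no hardness
theorem for a restricted counting problem.

The extra vertex per variable also has a history in commutative algebra,
where adding a vertex to each color class of a complex is known as
whiskering \cite{CN,Fr,BV}. The Alexander dual of our complex is
whiskered, and Equation \eqref{eqn:main} below corresponds to the top
entry in the known equality between the $h$-vector after whiskering and
the $f$-vector before it. We make no use of that theory.

\subsection{The class \sP{}}
\label{sec:class}

A function is in \sP{} if it counts the accepting computations of a
nondeterministic polynomial time machine. A problem is
\emph{\sP{}-hard} if an oracle for it lets us compute every \sP{}
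function in polynomial time. It is \emph{\sP{}-complete} if it also
belongs to \sP{}.

The \emph{literals} in variables $x_1,\ldots,x_n$ are the $2n$ symbols
$x_i$ and $\lnot x_i$. A \emph{clause} is a set of literals and a
\emph{formula} is a list of clauses. We identify a \emph{truth
assignment} with its set of true literals, so it is a set of literals
with exactly one of $x_i$ and $\lnot x_i$ for each $i$. It
\emph{satisfies} a formula $S$ if it meets every clause of $S$. The
problem \satCount{} asks for the number $\#S$ of satisfying assignments.
We may assume $n\geq1$, as adding a new variable $x$ together with the
clause $\set x$ does not change $\#S$.

The counting form of the Cook--Levin theorem says that for each
$f\in\sP$ there is a polynomial time map $w\mapsto S_w$ from inputs to
formulas such that $f(w)=\#S_w$; see \cite{Va} or
\cite[Chapters 2 and 17]{AB}. In particular \satCount{} is
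\sP{}-complete.

\subsection{Euler Characteristic as a Counting Problem}
\label{sec:member}

Functions in \sP{} take no negative values, so $\euler\Delta$ has to be
shifted. Following \cite{RS}, let \EulerChar{} be the problem that takes
the vertex set $V$ and the facets of $\Delta$ and returns
\[
\euler\Delta+2^{\card V-1}=\countOf{odd faces}+\countOf{even non-faces}.
\]
This function is in \sP{}. A machine guesses a subset of $V$, tests
whether some facet contains it, and accepts if it is an odd face or an
even non-face.

\subsection{Euler Characteristic is \sP{}-complete}
\label{sec:complete}

\begin{theorem}[Roune and S\'aenz-de-Cabez\'on]
\label{thm:main}
Computing the Euler characteristic of a simplicial complex from its
vertices and facets, in the form of the problem \EulerChar{}, is
\sP{}-complete.
\end{theorem}
\begin{proof}
By Section \ref{sec:member} it suffices to reduce \satCount{} to
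\EulerChar{}. From a formula $S$ in the variables $x_1,\ldots,x_n$ we
build, in polynomial time, a complex $\Delta_S$ with
\begin{equation}
\label{eqn:main}
\euler{\Delta_S}=\#S.
\end{equation}

\proofPart{The complex} Let $V$ be the union of the $n$ triples
$\set{x_i,\lnot x_i,d_i}$, where $d_1,\ldots,d_n$ are new symbols. Let
$\Delta_S$ consist of all subsets of the sets
\[
V\setminus C,\qquad\text{where $C$ is a clause of $S$ or a
  two-element subset of a triple.}
\]
The facets are the maximal sets on this list, and pairwise comparison
finds them in polynomial time. A set is a non-face if and only if it
meets every such $C$. So \emph{the non-faces are the sets that meet
every clause and contain at least two elements of every triple.}

\proofPart{The count} If a non-face contains both $x_i$ and $\lnot x_i$
for some $i$, take the least such $i$ and toggle $d_i$, that is, remove
it if it is present and add it if not. The result has the same literals,
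two of them in triple $i$, so it is again a non-face with the same least
$i$. This pairs up all such non-faces, even with odd, so they cancel in
Equation \eqref{eqn:nonfaces}.

Every other non-face has at most one literal from each triple, so it
must contain $d_i$ and exactly one of $x_i$ and $\lnot x_i$ for every
$i$. These non-faces are therefore precisely the sets
$A\cup\set{d_1,\ldots,d_n}$ where $A$ is a satisfying assignment. Each
has the even size $2n$, so Equation \eqref{eqn:nonfaces} gives Equation
\eqref{eqn:main}.
\end{proof}

As an example, take a single variable $x$. With no clauses, $\Delta_S$
is three isolated points $x$, $\lnot x$ and $d$, and $\tilde\chi=2$. The
clause $\set x$ adds the edge $\set{\lnot x,d}$, and then
$\tilde\chi=1$. The further clause $\set{\lnot x}$ adds the edge
$\set{x,d}$. Now the formula is unsatisfiable and the complex is a path,
with $\tilde\chi=0$.

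A formula with $n$ variables and $m$ clauses gives $3n$ vertices and at
most $3n+m$ facets. The reduction makes one call to \EulerChar{} and
subtracts $2^{3n-1}$. If every clause has exactly two literals, then
every facet omits exactly two vertices, as do the facets constructed in
\cite{RS}. Since \satCount{} remains \sP{}-complete for such formulas
\cite{Va}, Equation \eqref{eqn:main} covers that special case too.

The numbers of faces of each dimension determine $\euler\Delta$, so as
in \cite{RS} we recover a result of Kaibel and Pfetsch \cite{KP}.

\begin{corollary}
It is \sP{}-hard to compute the $f$-vector of a simplicial complex from
its vertices and facets.
\end{corollary}

\subsection{Decision Problems}
\label{sec:decision}

Given the vertices and facets of $\Delta$, the problem \Ezero{} asks if
$\euler\Delta=0$ and the problem \Egtzero{} asks if $\euler\Delta>0$.
The class \CeqP{} consists of the languages $\set{w\mid f(w)=g(w)}$ with
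$f,g\in\sP$, and \PP{} consists of the languages $\set{w\mid f(w)>g(w)}$
with $f,g\in\sP$ \cite{FFK}. We will use Toda's theorem \cite{To} that
the polynomial hierarchy is contained in $\Poly^{\sP}$.

Parts (2) and (3) of the next theorem are \cite[Theorems 3 and 4]{RS}.
Part (4) concerns the question raised there of whether \Ezero{} is in
\coNP{}.

\begin{theorem}
\label{thm:decision}
The following statements hold.
\begin{enumerate}
\item \Ezero{} is \CeqP{}-complete and \Egtzero{} is \PP{}-complete
  under polynomial time many-one reductions.
\item \Ezero{} is \coNP{}-hard and \Egtzero{} is \sP{}-hard.
\item If $\Ezero\in\NP$ then $\Poly^{\sP}=\NP$.
\item If $\Ezero\in\coNP$ then the polynomial hierarchy collapses to its
  second level $\NP^{\NP}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(1):} The numbers of odd faces and of even faces are \sP{}
functions, which gives membership. Lemma \ref{lem:difference} below
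gives hardness.

\proofPart{(2)} By Equation \eqref{eqn:main}, a formula $S$ is
unsatisfiable if and only if $\euler{\Delta_S}=0$. So \Ezero{} is
\coNP{}-hard.

Now let $f\in\sP$ and let $k$ range over the natural numbers written in
binary. Both $(w,k)\mapsto f(w)$ and $(w,k)\mapsto k$ are in \sP{}. So
Lemma \ref{lem:difference} turns the question ``is $f(w)>k$?'' into an
instance of \Egtzero{} and the question ``is $f(w)=k$?'' into an
instance of \Ezero{}. As $f(w)$ has polynomially many bits, binary
search with questions of the first kind finds it in polynomial time.

\proofPart{(3) and (4)} A nondeterministic machine can simulate a
$\Poly^{\sP}$ computation by guessing each oracle answer $k$ and
rejecting unless it can confirm that $f(w)=k$. We have just seen that
this is an instance of \Ezero{}. If $\Ezero\in\NP$ then a guessed
certificate confirms it, so $\Poly^{\sP}\subseteq\NP$, and the reverse
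inclusion always holds. If $\Ezero\in\coNP$ then an \NP{} oracle
confirms it, so $\Poly^{\sP}\subseteq\NP^{\NP}$, and Toda's theorem
gives the collapse.
\end{proof}

It remains to realize differences as Euler characteristics. For this we
attach one more triple, which changes a sign in the same way as the
triangles of \cite{BH}.

\begin{lemma}
\label{lem:difference}
For any $f,g\in\sP$ there is a polynomial time algorithm that takes $w$
to the vertices and facets of a complex $\Delta$ with
$\euler\Delta=f(w)-g(w)$.
\end{lemma}
\begin{proof}
By Section \ref{sec:class} we can compute formulas $F$ and $G$, on
disjoint sets of variables $Y$ and $Z$, with $\#F=f(w)$ and $\#G=g(w)$.
Let $x$ be a new variable and let $S$ have the clauses
\[
C\cup\set x\ \ (C\in F),\qquad
\set{x,\lnot z}\ \ (z\in Z),\qquad
C\cup\set{\lnot x}\ \ (C\in G),\qquad
\set{\lnot x,\lnot y}\ \ (y\in Y).
\]
When $x$ is false, $S$ says that $F$ holds and that all variables in $Z$
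are false. So $S$ has $f(w)$ satisfying assignments with $x$ false.
Likewise it has $g(w)$ with $x$ true.

Construct $\Delta$ from $S$ as in the proof of Theorem \ref{thm:main},
but with two more vertices $p$ and $q$ and one more triple
$\set{x,p,q}$. The new triple contains no $d_i$, so the same pairing
applies. It leaves the sets $A\cup\set{d_1,\ldots,d_n}\cup Q$, where $A$
is a satisfying assignment of $S$, $Q\subseteq\set{p,q}$, and $A\cup Q$
contains at least two of $x$, $p$ and $q$. Such a set contributes
$(-1)^{\card Q}$ to Equation \eqref{eqn:nonfaces}. If $x\notin A$ then
$Q=\set{p,q}$, so $A$ contributes $1$. If $x\in A$ then $Q$ is $\set p$,
$\set q$ or $\set{p,q}$, so $A$ contributes $-1-1+1=-1$. The total is
$f(w)-g(w)$.
\end{proof}

\end{document}
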